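\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
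\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Sharp solvability radius and stability constant of the inverse problem\\ for the non-self-adjoint Sturm-Liouville operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a Sturm-Liouville operator with a complex potential from its eigenvalues and generalized weight numbers. Multiple eigenvalues may split and merge. We determine the radius of local solvability and the local stability constant, up to factors that are uniform on bounded sets of spectral data. At distance $\de$ from the unsolvable data, the $L_2$-norm of the potential is $O(\de^{-3/2})$ and the stability constant is $O(\de^{-5/2})$. Both exponents are optimal. We also prove that the solvable data form an open dense set, and we give discrete conditions that are necessary and sufficient for two operators to be close.

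\vspace{1cm}

\section{Introduction}

This paper is about the quantitative side of inverse spectral theory. We ask how large an error in the spectral data can be before the solution of the inverse problem ceases to exist, and how strongly a smaller error is amplified.

Let $L = L(q,h,H)$ denote the boundary value problem
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0,\pi), \\ \label{bc}
y'(0) - h y(0) = 0, \quad y'(\pi) + H y(\pi) = 0,
\end{gather}
with a complex-valued $q \in L_2(0,\pi)$ and $h, H \in \mathbb C$. We identify $L$ with the triple of its coefficients and put $\|L\| := \|q\|_{L_2} + |h| + |H|$. By $\vv(x,\la)$ we mean the solution of \eqref{eqv} with $\vv(0,\la) = 1$, $\vv'(0,\la) = h$.

In the {\it self-adjoint case}, the recovery of $L$ from its eigenvalues and weight numbers goes back to Marchenko and to Gelfand and Levitan (see \cite{GL51, Mar86, PT87, FY01}). Savchuk and Shkalikov \cite{SS10} and Hryniv \cite{Hryn11} showed that it is uniformly stable on bounded sets of data whose gaps and weights stay away from zero.

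In the {\it non-self-adjoint case}, eigenvalues can be multiple. This situation was treated by Tkachenko \cite{Tk02} for two spectra, and by Buterin \cite{But07}, who introduced generalized weight numbers. Data with the right asymptotics need not correspond to any operator, and the characterizations in \cite{FY01, AHM08, BSY13} include the unique solvability of a linear {\it main equation} for every $x$. Bondarenko \cite{Bond20} proved that for each $L$ there are $\de_0 > 0$ and $C$ with the following property: every perturbation of the data of size $\de \le \de_0$, possibly splitting multiple eigenvalues, corresponds to a problem $\tilde L$ with $\|L - \tilde L\| \le C\de$.

The strongest subsequent results known to us are in \cite{Bond24}. There the inverse mapping is shown to be Lipschitz continuous under an a priori bound $\|L\| \le Q$. It is also Lipschitz continuous, with a constant $C(\Omega,K)$, on data of norm at most $\Omega$ for which the inverse operator of the main equation has norm at most $K$. Solvability is proved for two classes of data with real eigenvalues. The approach is extended to higher orders in \cite{Bond26}. The size of $\de_0$ and $C$ is not determined in \cite{Bond20}, and finding $C(\Omega,K)$ is explicitly left aside in \cite{Bond24}.

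Our aim is to find the true size of these constants. The answer is given by the quantities
\begin{equation} \label{defAB}
A(L) := 1 + \max_{|\la| \le 1} \max_{x \in [0,\pi]} \biggl| \int_0^x \vv^2(t,\la)\,dt \biggr|, \qquad
B(L) := 1 + \max_{|\la| \le 1} \bigl\| (\vv^2)'(\cdot,\la) \bigr\|_{L_2}.
\end{equation}
We prove that the largest possible $\de_0$ is of order $1/A(L)$ and the smallest possible $C$ is of order $B(L)$. These two-sided estimates are uniform on bounded sets of data, on which $A$ and $B$ themselves are unbounded. Next, we prove the optimal inequalities $\|L\| \le C A^{3/2}$ and $B \le C A^{5/2}$. They give uniform stability in terms of the distance to the unsolvable data, and they show that $C(\Omega,K)$ can be taken to be $C(\Omega)K^{5/2}$, with the best exponent. To our knowledge, these results are new for self-adjoint problems too. Finally, we show that outside a closed nowhere dense set no smallness is needed for solvability.

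The description of the low part of the spectrum by a function on a contour is taken from \cite{Bond20, Bond24}. In place of the method of spectral mappings used there, we work with the classical Gelfand-Levitan equation. The idea of comparing the conditioning of a problem with its distance to ill-posed problems is familiar in numerical analysis (see \cite{Dem87}).

Section~2 contains the statements. In Section~3, we pass from the data to the main equation. Its solution is estimated in Section~4. In Section~5, we prove the theorems and give an example showing that the exponents are attained.

\section{Main Results}

Let $\Phi(x,\la)$ solve \eqref{eqv} with $\Phi'(0,\la) - h\Phi(0,\la) = 1$ and $\Phi'(\pi,\la) + H\Phi(\pi,\la) = 0$. The {\it Weyl function} is $M(\la) := \Phi(0,\la)$. We list the eigenvalues $\{\la_n\}_{n \ge 0}$ with multiplicities, by nondecreasing modulus, equal ones being consecutive. Let $S$ be the set of the first indices of the distinct eigenvalues, and let $m_n$ be the multiplicity of $\la_n$. By \cite{But07}, the Weyl function determines $L$, and
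$$
M(\la) = \sum_{n \in S} \sum_{\nu=0}^{m_n-1} \frac{M_{n+\nu}}{(\la-\la_n)^{\nu+1}}, \qquad M_{n+m_n-1} \ne 0.
$$
The numbers $M_n$ carry the same information as the generalized weight numbers. For large $n$ the eigenvalues are simple, and
\begin{equation} \label{asympt}
\la_n = n^2 + \om + a_n, \qquad M_n = \frac{2}{\pi} + \frac{b_n}{n},
\end{equation}
where $\om = \frac{2}{\pi}\bigl(h + H + \frac12\int_0^\pi q(t)\,dt\bigr)$ and
\begin{equation} \label{ab}
a_n = \frac{1}{\pi}\int_0^\pi q(t)\cos 2nt\,dt + O(n^{-1}), \qquad
b_n = \frac{2}{\pi^2}\int_0^\pi (\pi-t)q(t)\sin 2nt\,dt + O(n^{-1}).
\end{equation}
These standard formulas hold uniformly for bounded $\|L\|$ (see the computations in \cite[Section~1.1]{FY01}, and cf.\ \cite{PT87, Bond24}).

Fix an integer $N \ge 0$ and a circle $\ga = \{|\la| = r\}$. Let $\cG$ be the set of {\it data} $G = (R,\om,a,b)$ of the following form. The function $R$ is rational, vanishes at infinity, and has at most $N+1$ poles, all inside $\ga$. (Poles are always counted with multiplicities.) Further, $\om \in \mathbb C$, and $a = \{a_n\}_{n>N}$, $b = \{b_n\}_{n>N}$ belong to $l_2$. Distances in $\cG$ are measured in the norm
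$$
\|G\| := \max_{\la \in \ga}|R(\la)| + |\om| + \|a\|_{l_2} + \|b\|_{l_2}.
$$
Given $G \in \cG$, we define $\la_n$ and $M_n$ for $n > N$ by \eqref{asympt} and put
$$
M^{[k]}(\la) := R(\la) + \sum_{n=N+1}^k \frac{M_n}{\la-\la_n}, \qquad M_G := \lim_{k\to\iy} M^{[k]}.
$$
Thus $R$ encodes $\{\la_n, M_n\}_{n=0}^N$, whatever the multiplicities are.

\begin{ip} \label{ip:main}
Given $G \in \cG$, find a problem $L$ whose Weyl function is $M_G$.
\end{ip}

If such an $L$ exists, we call $G$ {\it solvable} and say that $G$ are the data of $L$. We call $G$ {\it nondegenerate} if $R$ has exactly $N+1$ poles, $M_n \ne 0$ for $n>N$, and the $\la_n$, $n>N$, differ from each other and from the poles of $R$. Solvable data are nondegenerate, because a Weyl function has exactly $k+1$ poles in the disc $|\la| < (k+\frac12)^2$ for large $k$.

For $\Omega \ge 1$, put $\cG_\Omega := \{G \in \cG \colon \|G\| \le \Omega\}$. We call $G \in \cG_\Omega$ {\it separated} if the poles of $R$ lie in $|\la| \le r - \Omega^{-1}$ and
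$$
|\la_n| \ge r + \Omega^{-1}, \quad |M_n| \ge \Omega^{-1}, \quad |\la_n - \la_k| \ge \Omega^{-1}, \qquad n,k > N, \ n \ne k.
$$
This is only a normalization, since it does not restrict the gaps or the weights inside $\ga$. Indeed, replace $R$ by $M^{[k]}$, $N$ by $k$ and $r$ by $(k+\frac12)^2$, with a large $k$. Then all data of $\cG_\Omega$ become separated, with a common larger $\Omega$. In particular, every $L$ has separated data for suitable $N$, $r$, $\Omega$.

{\it The symbols $c$ and $C$ denote positive constants that depend only on $N$, $r$ and $\Omega$.} We do not compute them. Constants that may depend on $L$ are written $c_L$, $C_L$. A tilde marks objects related to $\tilde G$.

\begin{thm} \label{thm:loc}
Let $G \in \cG_\Omega$ be the data of $L$.
\begin{enumerate}
\item[(i)] All $\tilde G \in \cG$ with $\|G - \tilde G\| \le c/A(L)$ are solvable, and
$$
\|L - \tilde L\| \le C\,B(L)\,\|G - \tilde G\|.
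$$
\end{enumerate}
If $G$ is separated, then both bounds are sharp, even among perturbations with $\tilde\om = \om$:
\begin{enumerate}
\item[(ii)] There exists an unsolvable $\tilde G \in \cG$ with $\|G - \tilde G\| \le C/A(L)$.
\item[(iii)] There exist solvable $\tilde G \ne G$, arbitrarily close to $G$, with $\|L - \tilde L\| \ge c\,B(L)\,\|G - \tilde G\|$.
\end{enumerate}
\end{thm}

Part (i) contains \cite[Theorem~2.2]{Bond20}, whose hypotheses imply $\tilde\om = \om$ and $\|G - \tilde G\| \le C_L\de$ (see also Remark~\ref{rem:out}). Let $\de(G)$ be the distance from $G$ to the set of unsolvable data, that is, the exact radius of solvability. For separated data, Theorem~\ref{thm:loc} gives
\begin{equation} \label{radius}
c/A(L) \le \de(G) \le C/A(L).
\end{equation}

In the next theorem, the data need not be close to each other.

\begin{thm} \label{thm:uni}
Let $G, \tilde G \in \cG_\Omega$ be the data of $L$, $\tilde L$. Then
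\begin{gather} \label{growth}
\|L\| \le C A(L)^{3/2}, \qquad B(L) \le C A(L)^{5/2}, \\ \label{uni}
\|L - \tilde L\| \le C \max\{A(L), A(\tilde L)\}^{5/2}\,\|G - \tilde G\|.
\end{gather}
In particular, if $G$, $\tilde G$ are separated and $\de(G), \de(\tilde G) \ge \de > 0$, then
\begin{equation} \label{unide}
\|L\| \le C\de^{-3/2}, \qquad \|L - \tilde L\| \le C\de^{-5/2}\,\|G - \tilde G\|.
\end{equation}
The exponents $3/2$ and $5/2$ cannot be decreased, even for self-adjoint problems.
\end{thm}

Beyond the radius \eqref{radius}, solvability can fail, but only exceptionally.

\begin{thm} \label{thm:glob}
Let $G \in \cG$ be nondegenerate, and let $k \ge N$. There is a finite nonempty set $J$ of indices $n > k$ with the following property. For $z \in \mathbb C^J$, let $G(z)$ be obtained from $G$ by replacing $M_n$ with $M_n + z_n$, $n \in J$. Then $G(z)$ is solvable for all $z$ outside a closed set of Hausdorff dimension at most $2|J| - 1$. The solvable data form an open dense subset of $\cG$.
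\end{thm}

The closest earlier result is that of Albeverio, Hryniv and Mykytyuk \cite{AHM08} (see also \cite{Tk02}). They showed, for distribution potentials, that any complex sequence with the necessary asymptotics is a spectrum. In Theorem~\ref{thm:glob} one also prescribes all but finitely many weights exactly, and the remaining ones with any accuracy.

We turn to discrete conditions. Fix $L$ and choose $N$, $r$ so that $|\la_N| < r < |\la_{N+1}|$ and the $\la_n$ with $n>N$ are simple. Put $S_N := S \cap \{0,\dots,N\}$. Consider $\tilde G = (\tilde R, \tilde\om, \tilde a, \tilde b)$ with $\tilde R = \sum_{k \in S_N} \tilde R_k$. Here $\tilde R_k$ is a rational function that vanishes at infinity and has at most $m_k$ poles, located anywhere. Define
$$
\tilde\theta_{k,s} := \sum \Res\, (\la-\la_k)^s \tilde R_k(\la), \qquad
\theta_{k,s} := \begin{cases} M_{k+s}, & s < m_k, \\ 0, & s \ge m_k, \end{cases}
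$$
where $\sum\Res$ is the sum of the residues at all finite poles, and put
$$
d := \sum_{k \in S_N} \sum_{s=0}^{2m_k-1} |\tilde\theta_{k,s} - \theta_{k,s}| + |\tilde\om - \om| + \|\tilde a - a\|_{l_2} + \|\tilde b - b\|_{l_2}.
$$

\begin{thm} \label{thm:disc}
If $d \le c_L$, then $\tilde G$ belongs to $\cG$, is solvable, and
$$
c_L\, d \le \|L - \tilde L\| \le C_L\, d.
$$
Conversely, every $\tilde L$ sufficiently close to $L$ arises in this way.
\end{thm}

For simple poles, $\tilde\theta_{k,s} = \sum_{j=0}^{m_k-1} (\tilde\la_{k+j} - \la_k)^s \tilde M_{k+j}$. Theorem~2.3 of \cite{Bond20} bounds these moments for $s \le 2m_k-2$. It also requires the $\tilde\la_n$ to be distinct, with $|\tilde\la_{k+j} - \la_k| \le \de^{1/m_k}$ and $|\tilde M_{k+j}| \le \de^{(1-m_k)/m_k}$. These hypotheses imply $d \le C_L\de$. Thus one more moment replaces the three additional requirements and makes the conditions necessary as well.

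\section{Main Equation}

In this section, we encode the data by a single function $f$ and compare distances between data with distances between these functions. We first record a standard property of the direct problem.

\begin{lem} \label{lem:direct}
Let $G \in \cG$ be the data of $L$, with $|\la_n| > r$ for $n > N$. Then every $\tilde L$ sufficiently close to $L$ has data $\tilde G \in \cG$ with $\|G - \tilde G\| \le C_L\|L - \tilde L\|$. The poles of $\tilde R$ tend to those of $R$ as $\tilde L \to L$.
\end{lem}

\begin{proof}
By Rouch\'e's theorem and the uniformity of \eqref{ab}, in a neighborhood of $L$ there are $N+1$ eigenvalues near the poles of $R$, and the others are simple. The numbers $\tilde a_n$, $\tilde b_n$, $n>N$, depend analytically on $\tilde L$. So does $\tilde R|_\ga$, which is a Cauchy integral of $\tilde M$ over a slightly smaller circle. By \eqref{ab}, $\|\tilde G\|$ is bounded near $L$. Hence $\tilde L \mapsto \tilde G$ is a bounded analytic mapping, and the Schwarz lemma applies.
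\end{proof}

Put $e_\mu(t) := \cos\sqrt{\mu}\,t$ and $W := W_2^1[0,2\pi]$. For $G \in \cG$, define
\begin{equation} \label{deff}
f_G(t) := \frac{1}{2\pi i}\int_\ga R(\la) e_{\la-\om}(t)\,d\la - \frac1\pi - \frac2\pi\sum_{n=1}^N \cos nt + \sum_{n>N} g_n(t),
\end{equation}
where $g_n(t) := M_n e_{\la_n-\om}(t) - \frac2\pi\cos nt$. This function depends only on $M_G$, and not on the choice of $N$ and $r$.

\begin{lem} \label{lem:f}
The series in \eqref{deff} converges in $W$. For $G, \tilde G \in \cG_\Omega$ we have $\|f_G\|_W \le C$ and $\|f_G - f_{\tilde G}\|_W \le C\|G - \tilde G\|$. Moreover, for all $k \ge C$,
\begin{equation} \label{tail}
\sum_{n>k} \bigl(|\tilde a_n - a_n|^2 + |\tilde b_n - b_n|^2\bigr) \le C\,\biggl\| \sum_{n>k} (\tilde g_n - g_n) \biggr\|_W^2.
\end{equation}
\end{lem}

\begin{proof}
The contour integral is bounded and Lipschitz continuous in $(R,\om)$. Uniformly for $|a_n|, |b_n| \le \Omega+1$ and $t \in [0,2\pi]$,
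$$
g_n(t) = O(n^{-1}), \qquad g_n'(t) = -b_n\sin nt - \frac{a_n}{\pi}\,t\cos nt + O(n^{-1}).
$$
The remainders are analytic in $(a_n,b_n)$, so their Lipschitz constants for $|a_n|,|b_n| \le \Omega$ are $O(n^{-1})$. Denote the left-hand side of \eqref{tail} by $\eps_k^2$. By the Cauchy-Schwarz inequality, the remainders contribute $O((k+1)^{-1/2}\eps_k)$ to $\sum_{n>k}(\tilde g_n - g_n)$ and to its derivative.

The main part of the derivative is $w(t) = w_1(t) + t\,w_2(t)$, where $w_1$ is a sine series, $w_2$ is a cosine series, and $\|w_1\|_{L_2} + \|w_2\|_{L_2}$ is comparable with $\eps_k$. Since $w(t) + w(2\pi-t) = 2\pi w_2(t)$, the norm $\|w\|_{L_2}$ is also comparable with $\eps_k$. This gives the Lipschitz estimate and \eqref{tail}. Convergence and boundedness follow by taking $\tilde a = \tilde b = 0$, for which $\tilde g_n = 0$.
\end{proof}

For the low indices we use the products $E_k(\la) := \prod_{n>k} (n^2 + a_n - \la)/n^2$. Let $\la = \rho^2$, $\operatorname{Re}\rho \ge 0$ and $\dist(\rho,\mathbb Z) \ge \frac14$. Then $|n^2-\la| \ge |\rho|\,|n-\rho|$, so $\sum_n |a_n|/|n^2-\la| \le C/|\rho|$. Therefore
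\begin{equation} \label{prod}
E_k(\la) = \frac{\sin\rho\pi}{\rho\pi} \prod_{n=1}^k \Bigl(1 - \frac{\la}{n^2}\Bigr)^{-1} \bigl(1 + O(\rho^{-1})\bigr), \qquad \dist(\rho,\mathbb Z) \ge \tfrac14,
\end{equation}
uniformly on $\cG_\Omega$.

\begin{lem} \label{lem:low}
Let $G, \tilde G \in \cG_\Omega$, $\om = \tilde\om$, and $k > \max\{N, \sqrt r, \Omega+1\}$. Write $\tilde M^{[k]} - M^{[k]} = P/V$, where $V$ is the monic polynomial of degree $2k+2$ whose roots are the poles of $R$, the poles of $\tilde R$, and $\la_n$, $\tilde\la_n$ for $N < n \le k$ (missing poles are placed at $0$). Then the coefficients of $P$ are bounded by $C_k\|f_G - f_{\tilde G}\|_W$, where $C_k$ depends only on $N$, $r$, $\Omega$, $k$. In particular, $f_G = f_{\tilde G}$ implies $M_G = M_{\tilde G}$.
\end{lem}

\begin{proof}
After a shift of $\la$ we may assume that $\om = 0$. Let $p$ be a polynomial of degree at most $2k+1$ with coefficients bounded by $C_k$, and put $g := pE_k\tilde E_k$. By \eqref{prod}, there is a constant $\be$, $|\be| \le C_k$, such that
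$$
|g(\rho^2) - \be\sin^2\rho\pi| \le C_k (1+|\rho|)^{-1} e^{2\pi|\operatorname{Im}\rho|}
$$
for $\dist(\rho,\mathbb Z) \ge \frac14$. By the maximum principle, this holds for all $\rho$. The Paley-Wiener theorem gives $g(\la) = \int_{[0,2\pi]} e_\la(t)\,d\nu(t)$ with a measure $\nu$ of total variation at most $C_k$. Integrate the uniformly convergent series for $f_{\tilde G} - f_G$ against $\nu$. Since $g(\la_n) = g(\tilde\la_n) = 0$ for $n > k$, we get
\begin{equation} \label{test}
\Bigl| \sum\Res \frac{P g}{V} \Bigr| \le C_k\|f_G - f_{\tilde G}\|_W.
\end{equation}

The roots of $V$ lie in $|\la| \le k^2+\Omega$. In the disc $|\la| \le k^2+\Omega+1$, we have $|E_k\tilde E_k| \ge 1/C_k$. For $0 \le j \le 2k+1$, let $p$ interpolate $\la^j/(E_k\tilde E_k)$ at the roots of $V$, with multiplicities. Hermite's integral formula bounds its coefficients by $C_k$. For this $p$, the sum in \eqref{test} equals $\sum\Res \la^j P/V$, which is the coefficient of $\la^{-j-1}$ in the expansion of $P/V$ at infinity. Multiplying that expansion by $V$ expresses the coefficients of $P$ as bounded linear combinations of these $2k+2$ numbers. The last assertion follows because $k$ can be taken arbitrarily large.
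\end{proof}

For a separated $G \in \cG_\Omega$, let $\cN(G)$ be the set of $\tilde G \in \cG$ such that $\tilde\om = \om$, $\|\tilde G - G\| \le (8\Omega)^{-1}$, and the poles of $\tilde R$ lie in $|\la| \le r - (2\Omega)^{-1}$. This is a complete metric space.

\begin{cor} \label{cor:two}
For $G', G'' \in \cN(G)$ we have $\|G' - G''\| \le C\|f_{G'} - f_{G''}\|_W$.
\end{cor}

\begin{proof}
Put $\eps := \|f_{G'} - f_{G''}\|_W$, and fix $k \le C$ for which \eqref{tail} and Lemma~\ref{lem:low} apply to $G'$, $G''$. On $\ga$ and on the circles $|\la-\la_n| = (4\Omega)^{-1}$, $N < n \le k$, we have $|V| \ge c$, hence $|P/V| \le C\eps$. Integration over the small circles with the weights $1$ and $\la-\la_n$ gives
$$
|M_n' - M_n''| \le C\eps, \qquad |M_n'(\la_n'-\la_n) - M_n''(\la_n''-\la_n)| \le C\eps.
$$
Since $|M_n'| \ge c$, it follows that $|\la_n' - \la_n''| \le C\eps$ for $N<n \le k$. Subtracting these terms from $P/V$, we get $|R' - R''| \le C\eps$ on $\ga$. So the terms with $n \le k$ contribute $O(\eps)$ to $f_{G'} - f_{G''}$, and \eqref{tail} finishes the proof.
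\end{proof}

Now let $f \in W$ be arbitrary, and put $F(s,t) := \frac12\bigl(f(s+t) + f(|s-t|)\bigr)$. Our {\it main equation} is the Gelfand-Levitan equation
\begin{equation} \label{main}
K(x,t) + F(x,t) + \int_0^x K(x,s)F(s,t)\,ds = 0, \qquad 0 \le t \le x \le \pi.
\end{equation}
For fixed $x$, we write $\|\cdot\|$ for the norm of $L_2(0,x)$ and $(w_1,w_2) := \int_0^x w_1w_2\,dt$ for the {\it bilinear} pairing. The superscript $\top$ denotes transposition with respect to it. Let $\cF_x = \cF_x^\top$ be the operator in $L_2(0,x)$ with kernel $F$. Put
$$
T_x := (I + \cF_x)^{-1}, \qquad \ka(f) := \sup_{0 < x \le \pi}\|T_x\| \ge 1,
$$
with $\ka(f) := \iy$ if some inverse does not exist. Extended by zero to $L_2(0,\pi)$, the compact operator $\cF_x$ is norm continuous in $(x,f) \in [0,\pi] \times C[0,2\pi]$. Hence $\ka(f) < \iy$ if and only if all $I + \cF_x$ are injective, and this is an open condition on $f$.

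Let $\ka(f) < \iy$. For fixed $x$, introduce $\si(x) := K(x,x)$ and the following elements of $L_2(0,x)$:
\begin{gather*}
F_0 := F(x,\cdot), \qquad F_1 := \tfrac12\bigl(f'(x+\cdot) + f'(x-\cdot)\bigr), \\
K_0 := K(x,\cdot) = -T_xF_0, \qquad K_1 := -T_x(F_1 + \si F_0).
\end{gather*}
Put $\psi(x,\mu) := e_\mu(x) + (K_0,e_\mu)$. If $f$ is a finite linear combination of the functions $\cos(jt/2)$, then $F$ and $K$ are smooth, and \eqref{main} gives $K_1 = \partial_xK(x,\cdot)$. Differentiating $\psi$ and $\si = -F(x,x) - (K_0,F_0)$, and using $(K_1,F_0) = (K_0, F_1 + \si F_0)$, we obtain
\begin{gather} \label{dpsi}
\psi'(x,\mu) = e_\mu'(x) + \si(x)e_\mu(x) + (K_1,e_\mu), \\ \label{ric}
\si'(x) = \si^2(x) - f'(2x) - 2(K_0,F_1).
\end{gather}
Such $f$ are dense in $W$, and $K_0$, $K_1$, $\si$ depend continuously on $f \in W$, uniformly in $x$. Therefore \eqref{dpsi} and \eqref{ric} hold whenever $\ka(f) < \iy$, and the mapping $f \mapsto \si \in W_2^1[0,\pi]$ is continuous. Later differentiations in $x$ are justified in the same way.

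The next lemma is classical (see \cite{GL51, Mar86, FY01, AHM08}). We recall the argument, to make clear that it needs neither real coefficients nor simple eigenvalues.

\begin{lem} \label{lem:GL}
The mapping $f \mapsto L_f := L(2\si', \si(0), -\si(\pi))$ is a bijection of $\{f \in W \colon \ka(f) < \iy\}$ onto the set of problems with $\om = 0$. Its inverse is given by \eqref{deff}. The function $\psi$ is the solution $\vv$ of $L_f$, and
\begin{equation} \label{defD}
D(x,\mu,\nu) := (T_xe_\mu,e_\nu) = \int_0^x \psi(t,\mu)\psi(t,\nu)\,dt = \frac{\psi(x,\mu)\psi'(x,\nu) - \psi'(x,\mu)\psi(x,\nu)}{\mu-\nu}.
\end{equation}
\end{lem}

\begin{proof}
Let $L$ have $\om = 0$, and let $f$ be built from its data. Write $\vv(\cdot,\la) = (I+\cK)e_\la$, where $\cK$ is the Volterra transformation operator. Its kernel equals $h + \frac12\int_0^x q$ on the diagonal. The expansion in root functions reads $\sum\Res M(\la)(w_1,\vv)(w_2,\vv) = (w_1,w_2)$ in $L_2(0,\pi)$. On the other hand, for any $G \in \cG$, formula \eqref{deff} and the Parseval identity for cosines give
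\begin{equation} \label{form}
((I+\cF_\pi)w_1,w_2) = \sum\Res M_G(\la)(w_1,e_{\la-\om})(w_2,e_{\la-\om}).
\end{equation}
Hence $(I+\cK)(I+\cF_\pi)(I+\cK^\top) = I$. By triangularity, the kernel of $\cK$ satisfies \eqref{main}, and $T_x = (I+\cK_x^\top)(I+\cK_x)$, where $\cK_x$ is the operator with the same kernel in $L_2(0,x)$. This proves $\ka(f) < \iy$, $L = L_f$ and \eqref{defD}.

Conversely, let $\ka(f) < \iy$. For smooth $f$ as above, \eqref{main} gives $K_t(x,0) = 0$ and shows that $I + \cF_x$ annihilates $K_{xx} - K_{tt} - 2\si'K$. Thus $K$ is the transformation kernel of $L_f$. By approximation, this holds for every $f$ with $\ka(f)<\iy$. The problem $L_f$ has $\om = 0$. Let $f^*$ be built from its data. Then $F$ and $F^*$ satisfy \eqref{main} with the same $K$. By the symmetry of $F - F^*$, the function $\zeta(x) := \|F_0 - F_0^*\|^2$ satisfies $\zeta(x) \le \mathrm{const}\int_0^x\zeta(t)\,dt$. So $F = F^*$, and $f = f^*$.
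\end{proof}

\begin{cor} \label{cor:crit}
Data $G \in \cG$ are solvable if and only if $\ka(f_G) < \iy$. In this case,
\begin{equation} \label{rec}
q = \om + 2\si', \quad h = \si(0), \quad H = -\si(\pi), \qquad \vv(x,\la) = \psi(x,\la-\om).
\end{equation}
\end{cor}

\begin{proof}
For necessity, apply Lemma~\ref{lem:GL} to $L(q-\om,h,H)$. If $\ka(f_G) < \iy$, then the problem \eqref{rec} has the same $\om$ and the same $f$ as $G$. After enlarging $N$, $r$ and $\Omega$, Lemma~\ref{lem:low} shows that its Weyl function is $M_G$.
\end{proof}

\section{Estimates for the Main Equation}

Throughout this section, $\|f\|_W \le C$, $\ka := \ka(f) < \iy$ and $|\om| \le \Omega$. The numbers $A$ and $B$ refer to the problem \eqref{rec}. In terms of $\psi$, the maxima in \eqref{defAB} are taken over the disc $\Lambda := \{|\mu+\om| \le 1\}$. We repeatedly use the compactness of the embedding $W \subset C[0,2\pi]$.

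The first lemma says that the diagonal values $D(x,\mu,\mu)$ control the whole operator $T_x$.

\begin{lem} \label{lem:A}
We have $cA \le \ka \le CA$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{defD}. Suppose that the second fails. Then there are $f_j$, $\om_j$, $x_j$ for which the corresponding operators $T_j = (I+\cF_j)^{-1}$, regarded in $L_2(0,\pi)$, satisfy $\|T_j\|/A_j \to \iy$. Pass to a subsequence along which $\om_j$ converges, $\cF_j$ converges in norm to a compact operator, and $T_j/\|T_j\|$ converges weakly to an operator $Q$. The identity
$$
T_j = I - \cF_j + \cF_jT_j\cF_j
$$
shows that the last convergence is in norm. So $Q \ne 0$, and the entire function
$$
s(\mu,\nu) := \int_0^\pi (Qe_\mu)\,e_\nu\,dt = \lim_{j\to\iy} \frac{D_j(x_j,\mu,\nu)}{\|T_j\|}
$$
is not identically zero. However, $s(\mu,\mu)$ vanishes in a disc, and hence everywhere.

By \eqref{defD}, the function $\Delta(\mu,\nu) := (\mu-\nu)s(\mu,\nu)$ is a limit of $2\times2$ determinants. It therefore satisfies the Pl\"ucker relation
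\begin{equation} \label{pl}
\Delta(\mu,\nu)\Delta(\al,\be) = \Delta(\mu,\al)\Delta(\nu,\be) - \Delta(\mu,\be)\Delta(\nu,\al).
\end{equation}
Fix $\al$, $\be$ with $\Delta(\al,\be) \ne 0$. Divide \eqref{pl} by $\mu-\nu$ and let $\nu \to \mu$. We find that the entire functions $\Delta(\cdot,\al)$ and $\Delta(\cdot,\be)$ have zero Wronskian, so they are linearly dependent. Then \eqref{pl} gives $\Delta \equiv 0$, a contradiction.
\end{proof}

Put $u(x) := 1 + \|K_0\|$ and $v(x) := u(x) + \|K_1\|$. Note that $|\si| \le Cu \le C\ka$.

\begin{lem} \label{lem:uv}
We have $\|uv\|_{L_2} \le CB$ and $\|u^4\|_{L_2} \le CAB$.
\end{lem}

\begin{proof}
Let $\Lambda'$ be the disc of radius $\frac12$ concentric with $\Lambda$. We first prove that
\begin{equation} \label{pointw}
u(x) \le C\max_{\mu \in \Lambda'}|\psi(x,\mu)|, \qquad
u(x)v(x) \le C\Bigl(u^2(x) + \max_{\mu \in \Lambda'}|\psi(x,\mu)\psi'(x,\mu)|\Bigr).
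\end{equation}
Take any sequence of triples $(f,\om,x)$. The functions $F_0$ and $\cF_xw$, $\|w\| \le 1$, extended by zero, form a precompact set in $L_2(0,\pi)$. Since $K_0 = -F_0 - \cF_xK_0$, we may pass to a subsequence along which $\om$ converges, $x \to x_0$, $1/u \to \al$, and $K_0/u \to w_0$ in norm. Here $\al + \|w_0\|_{L_2} = 1$. Then, locally uniformly in $\mu$,
$$
\psi(x,\mu)/u \to \al e_\mu(x_0) + \int_0^\pi w_0e_\mu\,dt.
$$
The limit is the cosine transform of a nonzero measure on $[0,\pi]$, so it cannot vanish on a disc. This proves the first inequality.

If the second inequality fails along the sequence, then $v/u \to \iy$ and $\max_{\Lambda'}|\psi\psi'|/(uv) \to 0$. Since $\|K_1 + \cF_xK_1\| \le Cu$, a further subsequence of $K_1/v$ converges to some $w_1$ of norm one. By \eqref{dpsi}, $\psi'/v \to \int_0^\pi w_1e_\mu\,dt$. So a product of two nonzero entire functions vanishes on a disc, which is impossible. Thus \eqref{pointw} holds.

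For an entire function $g$ we have $\max_{\Lambda'}|g|^2 \le C\int_{\partial\Lambda}|g|^2\,|d\mu|$. Hence integration of \eqref{pointw} in $x$ gives
$$
\|uv\|_{L_2} \le C\max_{\mu\in\Lambda}\|\psi^2\|_{W_2^1}, \qquad \|u^4\|_{L_2} \le C\max_{\mu\in\Lambda}\|\psi^2\|_{L_4}^2.
$$
The first maximum is at most $CB$, because $\psi(0,\mu) = 1$. The second is at most $CAB$, by the Gagliardo-Nirenberg inequality $\|\Theta'\|_{L_4}^2 \le C\|\Theta\|_{L_\iy}\|\Theta\|_{W_2^2}$ on $[0,\pi]$ (see \cite{Nir59}) for $\Theta(x) = \int_0^x\psi^2\,dt$.
\end{proof}

Consider a second function $\tilde f$ with $\ka(\tilde f) < \iy$. Differences are marked by a hat: $\hat f = \tilde f - f$, $\hat\si = \tilde\si - \si$, and so on. Subtracting the equations that define $K_0$, $K_1$ and $\tilde K_0$, $\tilde K_1$, we get
\begin{equation} \label{hatK}
\hat K_0 = -\tilde T_x(\hat F_0 + \hat\cF_xK_0), \qquad
\hat K_1 = -\tilde T_x(\hat F_1 + \si\hat F_0 + \hat\cF_xK_1) + \hat\si\tilde K_0.
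\end{equation}
By \eqref{main}, the expression $F(x,x) + (F_0,K_0+\tilde K_0) + (\cF_xK_0,\tilde K_0)$ equals $-\si - (K_0,\tilde K_0)$. With $\tilde F$ in place of $F$, it equals $-\tilde\si - (K_0,\tilde K_0)$. Therefore
\begin{equation} \label{hatsi}
-\hat\si(x) = \hat F(x,x) + (\hat F_0,K_0+\tilde K_0) + (\hat\cF_xK_0,\tilde K_0).
\end{equation}

\begin{lem} \label{lem:lip}
If $\tilde f \in W$ and $\eps := \|\tilde f - f\|_W \le c/\ka$, then $\ka(\tilde f) \le 2\ka$ and $\|\tilde\si - \si\|_{W_2^1} \le CB\eps$.
\end{lem}

\begin{proof}
The quantities $\max|\hat F|$, $\|\hat\cF_x\|$ and $\|\hat F_1\|$ are at most $C\eps$. The Neumann series gives $\ka(\tilde f) \le 2\ka$. From \eqref{hatK} and \eqref{hatsi} we obtain, in turn,
$$
\tilde u \le Cu, \qquad |\hat\si| \le C\eps u^2, \qquad \tilde v \le C(v + \eps u^3).
$$
Differentiation of \eqref{hatsi} gives
\begin{align*}
-\hat\si' = {} & \hat f'(2x) + (\si+\tilde\si)\hat F(x,x) + (\hat F_1,K_0+\tilde K_0) + (\hat F_0, K_1 + \tilde K_1 + \si\tilde K_0 + \tilde\si K_0) \\
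& + (\hat\cF_xK_1,\tilde K_0) + (\hat\cF_xK_0,\tilde K_1).
\end{align*}
Hence $|\hat\si' + \hat f'(2x)| \le C\eps(u\tilde v + \tilde uv) \le C\eps(uv + \eps u^4)$. By Lemmas~\ref{lem:uv} and~\ref{lem:A},
$$
\|\hat\si'\|_{L_2} \le C\eps(B + \eps AB) \le CB\eps.
$$
It remains to note that $\hat\si(0) = -\hat f(0)$.
\end{proof}

We also need the well-known formulas for perturbations of finite rank. Let
$$
f = f^\circ + \sum_{j=1}^m z_je_{\mu_j}, \qquad \ka(f^\circ) < \iy,
$$
where for the moment $\ka(f)$ may be infinite. Let $\Gamma := \diag(z_j)$, let $y(x)$ be the column with entries $\psi^\circ(x,\mu_j)$, and put
\begin{equation} \label{defY}
Y(x) := I + \Gamma\int_0^x y(t)y(t)^\top dt.
\end{equation}
Define $X \colon \mathbb C^m \to L_2(0,x)$ by $X\xi = \sum\xi_je_{\mu_j}$. Then $\cF_x = \cF_x^\circ + X\Gamma X^\top$ and, by \eqref{defD}, $Y = I + \Gamma X^\top T_x^\circ X$. Thus
\begin{equation} \label{det}
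I + \cF_x \ \text{is invertible} \iff \det Y(x) \ne 0.
\end{equation}
Let $\ka(f) < \iy$. The resolvent identity gives $Y^{-1} = I - \Gamma X^\top T_xX$. By \eqref{hatK}, $K_0 - K_0^\circ = -T_xX\Gamma y$, so the row with entries $\psi(x,\mu_j)$ is $y^\top Y^{-1}$. Now \eqref{hatsi} yields $\si^\circ - \si = y^\top Y^{-1}\Gamma y$. We have obtained
\begin{equation} \label{finrank}
Y^{-1} = I - \Gamma X^\top T_xX, \qquad \si = \si^\circ - \tr(Y^{-1}Y').
\end{equation}
In particular, $\ka(f + ze_\mu) < \iy$ if and only if $1 + zD(x,\mu,\mu) \ne 0$ on $[0,\pi]$, and the corresponding function $\si_z$ is
\begin{equation} \label{rank1}
\si_z(x) = \si(x) - \frac{z\,\psi^2(x,\mu)}{1 + zD(x,\mu,\mu)}.
\end{equation}

Every $f$ with $\|f\|_W \le C$ has a decomposition of this type with
\begin{equation} \label{decomp}
\ka(f^\circ) \le 2, \qquad \|f^\circ\|_W \le C, \qquad m, \ |z_j|, \ |\mu_j| \le C.
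\end{equation}
Indeed, let $f^\circ$ be the remainder after $m$ terms of the Fourier series of $f$ in $\{\cos(jt/2)\}_{j\ge0}$. This system is orthogonal in $W$, and $\max|f^\circ| \le Cm^{-1/2} \le (2\pi)^{-1}$ for a suitable $m$.

Inserting the bound $|\si| \le C\ka$ into \eqref{ric} gives only $\|\si'\|_{L_2} \le C\ka^2$. The next lemma supplies the missing half power.

\begin{lem} \label{lem:matr}
Let $Y \in C^2([0,\pi];\mathbb C^{m\times m})$, where $m, \|Y'(x)\|, \|Y''(x)\| \le C$ and $\|Y^{-1}(x)\| \le \eta^{-1}$. Then
$$
\int_0^\pi |\tr(Y^{-1}Y')|^2\,dx \le C\eta^{-1}.
$$
\end{lem}

\begin{proof}
The Hermitian matrix $Z := \begin{pmatrix} 0 & Y \\ Y^* & 0 \end{pmatrix}$ has eigenvalues $\zeta_i$ with $|\zeta_i| \ge \eta$. Choose a smooth real function $\chi$ with $\chi(\zeta) = 2\sign\zeta - \eta/\zeta$ for $|\zeta| \ge \eta$. Then $\|\chi(Z)\| \le 2$. The divided differences of $\chi$ satisfy
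$$
\chi[\zeta_i,\zeta_j] \ge \frac{\eta}{|\zeta_i\zeta_j|}.
$$
Indeed, this is an equality if the signs agree, and otherwise $\chi[\zeta_i,\zeta_j] \ge 2/(|\zeta_i|+|\zeta_j|)$.

By the Daletskii-Krein formula \cite[Theorem~V.3.3]{Bha97}, the matrix $(\chi(Z))'$ has the entries $\chi[\zeta_i,\zeta_j]Z'_{ij}$ in an orthonormal eigenbasis of $Z(x)$. Here $Z'_{ij}$ are the entries of $Z'(x)$ in that basis. Consequently,
$$
\bigl(\tr(\chi(Z)Z')\bigr)' - \tr(\chi(Z)Z'') = \sum_{i,j}\chi[\zeta_i,\zeta_j]\,|Z'_{ij}|^2 \ge \eta\,\|U\|_{HS}^2, \qquad U := |Z|^{-1/2}Z'|Z|^{-1/2},
$$
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. Integration gives $\int_0^\pi\|U\|_{HS}^2\,dx \le C\eta^{-1}$.

Let $\Pi$ be the projection onto the last $m$ coordinates. It commutes with the block-diagonal matrix $|Z|$. Hence
$$
\tr(Y^{-1}Y') = \tr(\Pi Z^{-1}Z') = \tr\bigl(\Pi\,(\sign Z)\,U\bigr),
$$
and the modulus of this number is at most $\sqrt m\,\|U\|_{HS}$.
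\end{proof}

\begin{lem} \label{lem:growth}
We have $\|\si\|_{W_2^1} \le C\ka^{3/2}$ and $B \le C\ka^{5/2}$.
\end{lem}

\begin{proof}
Use the decomposition \eqref{decomp}. Since $\ka(f^\circ) \le 2$, the functions $\si^\circ$, $y$ and, by \eqref{dpsi}, $y'$ are bounded by $C$. So are $Y'$ and $Y''$. By \eqref{finrank}, $\|Y^{-1}\| \le C\ka$, and Lemma~\ref{lem:matr} gives $\int_0^\pi|\si|^2\,dx \le C\ka$. Together with $|\si| \le C\ka$, this implies $\int_0^\pi|\si|^4\,dx \le C\ka^3$. Since $|(K_0,F_1)| \le C\ka$, the first estimate follows from \eqref{ric}.

Let $\mu \in \Lambda$ and $|z| \le c/\ka$. Then $\ka(f+ze_\mu) \le 2\ka$, so $\|\si_z\|_{W_2^1} \le C\ka^{3/2}$ by the first estimate. By \eqref{rank1}, $\si_z$ is analytic in $z$, with derivative $-\psi^2(\cdot,\mu)$ at $z=0$. Cauchy's inequality gives $\|\psi^2(\cdot,\mu)\|_{W_2^1} \le C\ka^{5/2}$.
\end{proof}

\section{Proofs}

We now combine the results of Sections~3 and~4.

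\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Write $f = f_G$, $A = A(L)$, $B = B(L)$.

(i) We may assume that $\tilde G \in \cG_{\Omega+1}$. By Lemma~\ref{lem:f}, $\|f_{\tilde G} - f\|_W \le C\|G - \tilde G\|$. By Lemma~\ref{lem:A}, the hypothesis of Lemma~\ref{lem:lip} holds if $c$ is small. That lemma and Corollary~\ref{cor:crit} give the assertion.

(ii) Replacing $R$ by zero produces unsolvable data within distance $\Omega$ of $G$. So we may assume that $A$ exceeds any given constant. Choose $x$ and $\mu \in \Lambda$ with $|D(x,\mu,\mu)| = A-1$, and put
$$
f_s := f - \frac{s\,e_\mu}{D(x,\mu,\mu)}, \qquad 0 \le s \le 1.
$$
Then $\|f_s - f\|_W \le C/A$, and $\ka(f_1) = \iy$ by \eqref{det}. We have to lift this segment to $\cG$.

Consider the set of $s \in [0,1]$ such that $f_s = f_{G_s}$ for some $G_s \in \cN(G)$. It contains $0$, and it is closed by Corollary~\ref{cor:two} and the completeness of $\cN(G)$. Let $s_*$ be its maximum, and let $G_*$ be the corresponding data. By the same corollary,
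$$
\|G_* - G\| \le C/A < (8\Omega)^{-1}.
$$
If $G_*$ is unsolvable, we are done. Otherwise $s_* < 1$. For $s$ near $s_*$, the functions $f_s$ and the number $\om$ define problems \eqref{rec} that depend continuously on $s$. If all poles of $R_*$ lay in the open disc $|\la| < r - (2\Omega)^{-1}$, then by Lemma~\ref{lem:direct} these problems would have data in $\cN(G)$. This contradicts the maximality of $s_*$. Hence $R_*$ has a pole on the circle $|\la| = r - (2\Omega)^{-1}$.

We show that this pole can be removed at small cost. As $R_*$ has at most $N+1$ poles, there is $r_1 \in (r - \Omega^{-1}, r - (2\Omega)^{-1})$ such that the circle $|\la| = r_1$ is at distance at least $c$ from the poles of $R$ and $R_*$. Write $R_* - R = P/V$, where $V$ is the product of the monic denominators. Then $|P| \le C/A$ on $\ga$, and hence inside $\ga$. Therefore $|R_* - R| \le C/A$ for $|\la| = r_1$. Let $\tilde R$ be the sum of the principal parts of $R_*$ at its poles in $|\la| < r_1$. For $\la \in \ga$,
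$$
|\tilde R(\la) - R(\la)| = \biggl| \frac{1}{2\pi i}\int_{|\zeta|=r_1} \frac{R_*(\zeta) - R(\zeta)}{\la-\zeta}\,d\zeta \biggr| \le \frac{C}{A}.
$$
Replace $R_*$ by $\tilde R$ in $G_*$. The resulting data lie within $C/A$ of $G$. They are unsolvable, since $\tilde R$ has at most $N$ poles.

(iii) Choose $\mu \in \Lambda$ with $\|(\psi^2)'(\cdot,\mu)\|_{L_2} = B-1$. For small $z \ne 0$, let $L_z$ be the problem \eqref{rec} built from $f + ze_\mu$ and $\om$. By Lemma~\ref{lem:direct}, it has data $G_z \in \cN(G)$, and Corollary~\ref{cor:two} gives $\|G_z - G\| \le C|z|$. On the other hand, by \eqref{rank1},
$$
\|L_z - L\| \ge |h_z - h| + \|q_z - q\|_{L_2} = |z|\bigl(2B - 1 + o(1)\bigr), \qquad z \to 0. \qedhere
$$
\end{proof}

\begin{remark} \label{rem:out}
In part (i), the at most $N+1$ poles of $\tilde R$ need not be assumed to lie inside $\ga$. Discarding the principal parts outside $\ga$ does not change \eqref{deff}. The proof shows that the remaining data are solvable, so all $N+1$ poles are inside $\ga$.
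\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
The estimates \eqref{growth} follow from \eqref{rec} and Lemmas~\ref{lem:A} and~\ref{lem:growth}. Put $A_* := \max\{A(L),A(\tilde L)\}$. If $\|G - \tilde G\| \le c/A_*$, then \eqref{uni} follows from Theorem~\ref{thm:loc}(i) and \eqref{growth}. Otherwise
$$
\|L - \tilde L\| \le \|L\| + \|\tilde L\| \le CA_*^{3/2} \le CA_*^{5/2}\|G - \tilde G\|.
$$
Now \eqref{radius} gives \eqref{unide}. Optimality is shown in Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
After a shift of $\la$, assume that $\om = 0$. Fix $x \in (0,\pi]$. We claim that if $(I+\cF_x)w = 0$ and $(w,e_{\la_n}) = 0$ for all $n > k$, then $w = 0$.

The function $p(\la) := (w,e_\la)/E_k(\la)$ is entire. By \eqref{prod}, it is $O\bigl(|\rho|^{2k+1}e^{(x-\pi)|\operatorname{Im}\rho|}\bigr)$ for large $\rho$ with $\dist(\rho,\mathbb Z) \ge \frac14$. So $p$ is a polynomial of degree at most $k$, and $p = 0$ if $x < \pi$. Let $x = \pi$. For every polynomial $p_1$ of degree at most $k$, the Paley-Wiener theorem gives $p_1E_k = (w_1,e_\la)$ with some $w_1 \in L_2(0,\pi)$. Then \eqref{form} yields
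$$
\sum\Res M^{[k]}\,p\,p_1E_k^2 = 0.
$$
By nondegeneracy, $M^{[k]}$ has exactly $k+1$ poles, and $E_k$ does not vanish at them. Since $p_1$ is arbitrary, $p$ vanishes at these poles with their multiplicities. Hence $p = 0$, and the claim follows.

Thus there is a finite set $J_x$ of indices $n > k$ such that the functionals $(\cdot,e_{\la_n})$, $n \in J_x$, form a basis of the dual space of $\ker(I+\cF_x)$. Add $1$ to $M_n$ for $n \in J_x$. The new operator is injective at the point $x$. Indeed, let
$$
(I+\cF_x)w + \sum_{n \in J_x}(w,e_{\la_n})\,e_{\la_n} = 0.
$$
Pairing with the elements of $\ker(I+\cF_x)$ gives $(w,e_{\la_n}) = 0$ for $n \in J_x$. Then $w \in \ker(I+\cF_x)$, and so $w = 0$. Invertibility persists for nearby $x$, and it is automatic near $x = 0$. By compactness, there is a finite nonempty $J$ such that, for each $x \in [0,\pi]$, the operator $I + \cF_x$ of $G(z)$ is invertible for some $z \in \mathbb C^J$.

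We have $f_{G(z)} = f_G + \sum_{n\in J}z_ne_{\la_n}$. Decompose $f_G$ as in \eqref{decomp}, and let $\tau(x,z)$ be the determinant of the matrix \eqref{defY} for $f_{G(z)}$. It is a polynomial in $z$ with coefficients in $C^2[0,\pi]$, and $\tau(x,\cdot) \not\equiv 0$ for every $x$. By \eqref{det} and Corollary~\ref{cor:crit}, $G(z)$ is unsolvable if and only if $\tau(x,z) = 0$ for some $x$. The set of such $z$ is closed.

At a zero of $\tau$, consider a nonvanishing $z$-derivative of the lowest order. We see that this zero belongs to one of the finitely many sets
$$
\{(x,z) \colon \partial_z^\al\tau = 0, \ \partial_{z_n}\partial_z^\al\tau \ne 0\}.
$$
By the implicit function theorem, on each of these sets $z_n$ is locally a $C^1$ function of $x$ and of the other coordinates, that is, of $2|J|-1$ real variables. Hence their projections to $\mathbb C^J$ have Hausdorff dimension at most $2|J|-1$.

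Finally, nondegenerate data are dense in $\cG$, so solvable data are dense. They form an open set by Theorem~\ref{thm:loc}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We use the classical Prony equations. Fix $k \in S_N$, and put $m = m_k$, $\zeta = \la-\la_k$. Inserting a common factor if necessary, write $\tilde R_k = P/V$ with $V = \zeta^m + \sum_{j<m}v_j\zeta^j$ and $\deg P < m$. Near infinity, $\tilde R_k = \sum_{s\ge0}\tilde\theta_{k,s}\zeta^{-s-1}$. Since $V\tilde R_k$ is a polynomial,
$$
\sum_{j=0}^{m-1}\tilde\theta_{k,s+j}\,v_j = -\tilde\theta_{k,s+m}, \qquad s = 0,\dots,m-1.
$$
The matrix $[\theta_{k,s+j}]$ is antitriangular, with $M_{k+m-1} \ne 0$ on the antidiagonal. So $|v_j| \le C_Ld$ for small $d$. The polynomial $P$ is the polynomial part of $V\sum_{s<m}\tilde\theta_{k,s}\zeta^{-s-1}$. Its coefficients therefore differ by at most $C_Ld$ from those of $\sum_{s<m}M_{k+s}\zeta^{m-s-1}$. Thus the poles of $\tilde R_k$ tend to $\la_k$ as $d \to 0$, and $\|G - \tilde G\| \le C_Ld$. Theorem~\ref{thm:loc}(i) gives solvability and the upper estimate.

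Conversely, let $\tilde L$ be close to $L$, and take its data $\tilde G$ from Lemma~\ref{lem:direct}. They are the only data of $\tilde L$ in a small neighborhood of $G$. Let $\tilde R_k$ be the sum of the principal parts of $\tilde R$ at the $m_k$ poles near $\la_k$. Apply the maximum principle to the numerator of $\tilde R - R$, as in the proof of Theorem~\ref{thm:loc}(ii). This gives $|\tilde R - R| \le C_L\|G - \tilde G\|$ on small fixed circles about the points $\la_k$. Integrating $(\la-\la_k)^s(\tilde R - R)$ over these circles, we get $d \le C_L\|G - \tilde G\| \le C_L\|L - \tilde L\|$.
\end{proof}

\begin{example} \label{ex:sharp}
We use the standard one-parameter perturbation of $L(0,0,0)$ (cf.\ \cite[Section~1.6]{FY01}). Let $N = 0$, $r = \frac12$ and $G_\eps := (\eps/\la,0,0,0)$. Then $f \equiv z := \eps - \frac1\pi$ and $Y(x) = 1 + zx$. For complex $\eps$, the data are unsolvable exactly on the ray $\eps \le 0$. So exceptional sets of real codimension one do occur. Off this ray, \eqref{rank1} gives
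$$
q_\eps(x) = \frac{2z^2}{(1+zx)^2}, \qquad h = -z, \qquad H = \frac{z}{1+z\pi}.
$$

Let $\eps \to +0$. The problems are self-adjoint, and their data are separated with $\Omega = 2$. We have $\ka(f) = (\pi\eps)^{-1}$. By Lemma~\ref{lem:A} and \eqref{radius}, both $1/A$ and $\de(G_\eps)$ are of order $\eps$. Further,
$$
\|q_\eps\|_{L_2}^2 = \tfrac43|z|^3\bigl((\pi\eps)^{-3} - 1\bigr), \qquad \|G_\eps - G_{2\eps}\| = 2\eps.
$$
Hence $\|q_\eps\|_{L_2}$ is of order $\eps^{-3/2}$, and
$$
\|q_\eps - q_{2\eps}\|_{L_2} \ge \|q_\eps\|_{L_2} - \|q_{2\eps}\|_{L_2} \ge c\,\eps^{-5/2}\,\|G_\eps - G_{2\eps}\|.
$$
Since $\vv(x,0) = (1+zx)^{-1}$, we also have $B \ge c\,\eps^{-5/2}$. Thus all exponents in Theorem~\ref{thm:uni} are attained.
\end{example}

\begin{remark}
The operator $\tilde R(x)$ of the main equation in \cite[Section~3]{Bond24} acts on bounded sequences, and its entries are integrals over $(0,x)$ of products of two functions. This gives a factorization $\tilde R(x) = X_1X_2$ through $L_2(0,x)$, with $X_2X_1 = \cF_x$ and $\|X_1\|, \|X_2\| \le C(\Omega)$. We have $T_x = I - X_2(I+\tilde R(x))^{-1}X_1$ and $(I+\tilde R(x))^{-1} = I - X_1T_xX_2$. So $\sup_x\|(I+\tilde R(x))^{-1}\|$ is comparable with $\ka$, and hence with $A(L)$. By Theorem~\ref{thm:uni} with $N=0$ and a large $r$, the estimate of \cite[Theorem~2.4]{Bond24} holds with $C(\Omega,K) = C(\Omega)K^{5/2}$. Example~\ref{ex:sharp} shows that no smaller power of $K$ is valid for all $\Omega$.
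\end{remark}

\begin{thebibliography}{99}

\bibitem{GL51}
Gelfand, I.M.; Levitan, B.M. On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{Mar86}
Marchenko, V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel (1986).

\bibitem{PT87}
P\"oschel, J.; Trubowitz, E. Inverse Spectral Theory, Academic Press, Boston (1987).

\bibitem{FY01}
Freiling, G.; Yurko, V. Inverse Sturm-Liouville Problems and Their Applications, Nova Science Publishers, Huntington, NY (2001).

\bibitem{SS10}
Savchuk, A.M.; Shkalikov, A.A. Inverse problems for Sturm-Liouville operators with potentials in Sobolev spaces: Uniform stability, Funct. Anal. Appl. 44 (2010), no.~4, 270--285.

\bibitem{Hryn11}
Hryniv, R.O. Analyticity and uniform stability in the inverse singular Sturm-Liouville spectral problem, Inverse Problems 27 (2011), 065011.

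\bibitem{Tk02}
Tkachenko, V. Non-selfadjoint Sturm-Liouville operators with multiple spectra, Oper. Theory Adv. Appl. 134, Birkh\"auser, Basel (2002), 403--414.

\bibitem{But07}
Buterin, S.A. On inverse spectral problem for non-selfadjoint Sturm-Liouville operator on a finite interval, J. Math. Anal. Appl. 335 (2007), 739--749.

\bibitem{AHM08}
Albeverio, S.; Hryniv, R.; Mykytyuk, Ya. On spectra of non-self-adjoint Sturm-Liouville operators, Selecta Math. (N.S.) 13 (2008), 571--599.

\bibitem{BSY13}
Buterin, S.A.; Shieh, C.-T.; Yurko, V.A. Inverse spectral problems for non-selfadjoint second-order differential operators with Dirichlet boundary conditions, Bound. Value Probl. (2013), 2013:180.

\bibitem{Bond20}
Bondarenko, N.P. Local solvability and stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator, Bound. Value Probl. (2020); arXiv:2002.05045.

\bibitem{Bond24}
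Bondarenko, N.P. Uniform stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator, arXiv:2409.16175.

\bibitem{Bond26}
Bondarenko, N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{Dem87}
Demmel, J.W. On condition numbers and the distance to the nearest ill-posed problem, Numer. Math. 51 (1987), 251--289.

\bibitem{Nir59}
Nirenberg, L. On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Bha97}
Bhatia, R. Matrix Analysis, Springer, New York (1997).

\end{thebibliography}

\end{document}
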